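\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\Cb}{{\bf C}}
\newcommand{\Nb}{{\bf N}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Nonclassical pure states in ZFC]{Nonclassical pure states in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadison and Singer asked whether every pure state of $\Bc(H)$ is
multiplicative on some maximal abelian self-adjoint subalgebra. Akemann and
Weaver found a counterexample using the continuum hypothesis. We prove in ZFC
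that there is a counterexample whenever $\dim H\ge\beth_\omega$, and that there
are counterexamples on $\sigma$-finite factors of types $II_1$, $II_\infty$
and $III$. In the constructible universe, for infinite dimensional $H$, there
is a counterexample vanishing on all projections of rank less than $\dim H$
iff $\dim H$ has countable cofinality.
\end{abstract}

\maketitle

DEFINITION: A state of a von Neumann algebra $\Mx$ is {\it nonclassical} if it
is not multiplicative on any maximal abelian self-adjoint subalgebra (MASA) of
$\Mx$. A state of $\Bc(H)$ is {\it uniform} if it vanishes on every projection
of rank less than $\dim H$.

Theorem \ref{main} shows, with no axioms beyond ZFC, that $\Bc(H)$ has a
nonclassical pure state as soon as the dimension of $H$ is at least
$\beth_\omega=\sup\{\aleph_0,2^{\aleph_0},2^{2^{\aleph_0}},\dots\}$.
Theorem \ref{finite}, also in ZFC, shows that every $\sigma$-finite von
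Neumann algebra acquires such a state when it is tensored with a suitable
infinite tensor power of $M_2$. Theorem \ref{positive} goes in the other
direction: if $V=L$ and $\dim H$ has uncountable cofinality, then every uniform
state of $\Bc(H)$ is multiplicative on some MASA. Corollary \ref{dichotomy}
combines the two directions.

The background is as follows. In 1959 Kadison and Singer \cite{ks} asked
whether every pure state of $\Bc(H)$ is multiplicative on some MASA. Under the
continuum hypothesis, Akemann and Weaver constructed a nonclassical pure state
of $\Bc(\ell^2)$ in \cite{aw1}, and of every infinite dimensional, separably
represented factor in \cite{aw2}. Akemann, Anderson and Tanbay \cite{aat}
treated $\prod M_n$ under the same hypothesis. Related constructions from
weaker hypotheses, due to Farah and Weaver, are in \cite{farah}, sect.\ 12.5.
In ZFC, Koszmider \cite{kosz} constructed a pure state of $\Bc(\ell^2)$ which,
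by the theorem of Marcus, Spielman and Srivastava \cite{mss}, is not
multiplicative on any {\it atomic} MASA. He left the other MASAs open. Blecher
and Weaver \cite{bw} studied countably additive pure states of $\Bc(H)$ for
nonseparable $H$. We know of no earlier ZFC example of a nonclassical pure
state on a factor. All of our examples are nonseparable, and we do not decide
the separable case.

For the atomic part of a MASA we use Koszmider's tensor product idea. The
difficulty lies in the nonatomic part. We spread the state over a cardinal
$\kappa$ of countable cofinality. Closed unbounded sets then separate the small
summands of a MASA from one another, and the large summands are handled by an
induction of length $2^\kappa$. The equation $\kappa^{\aleph_0}=2^\kappa$ takes
the place of the continuum hypothesis; this device comes from Shelah's work on
abelian groups \cite{shelah}. The $\sigma$-finite examples follow the inductive
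scheme of \cite{aw1,aw2}, with a new argument at the successor step.

We recall two standard facts. If $\Fc$ is a set of positive contractions in a
unital C*-algebra, let $K(\Fc)$ be the set of states that equal 1 on $\Fc$.
This is a weak* closed face of the state space. Hence it contains a pure state
provided $K(\Fc_0)\ne\emptyset$ for every finite $\Fc_0\subseteq\Fc$. If
$f\in K(\Fc)$ and $a\in\Fc$, then $f(axa)=f(x)$ for all $x$.

For a cardinal $\theta$, let $\Omega_\theta=\{\pm1\}^\theta$ with the usual
product probability measure. By Maharam's theorem \cite{maharam}, an abelian
von Neumann algebra with a faithful normal state is a countable direct sum of
algebras $L^\infty(\Omega_\theta)$, with $\theta$ zero or infinite, on each of
which the state is a multiple of integration. Decomposing $H$ into cyclic
subspaces, we see that any MASA of $\Bc(H)$ is unitarily equivalent to a direct
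sum of algebras $L^\infty(\Omega_{\theta_j})$ acting on
$L^2(\Omega_{\theta_j})$. If $\theta_j\ge\theta$ for all $j$, such a direct sum
contains a {\it diagonal copy} of $L^\infty(\Omega_\theta)$, obtained by using
the first $\theta$ coordinates in every summand. An integrable function on
$\Omega_\theta$ depends a.e.\ on only countably many coordinates, so a normal
functional vanishes on all but countably many of the coordinate functions.

A {\it symmetry} is a self-adjoint unitary. A multiplicative state takes the
value $\pm1$ on every symmetry. For a unit vector $e\in\Cb^d$, let $P(e,l)$ be
the projection on $(\Cb^d)^{\otimes m}$ that acts as the projection onto
$\Cb e$ in the $l$th factor and as the identity in the others. The first lemma
is a variant of the main estimate of \cite{kosz}.

\begin{lemma}\label{vector}
For every $m\ge1$ there are $d$ and a finite set $E$ of unit vectors in $\Cb^d$
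with the following property. If $(v_j)$ is a countable family in
$(\Cb^d)^{\otimes m}$ with $\sum v_jv_j^*\le1$, then some $e\in E$ satisfies
$\|P(e,l)v_j\|\le1/5$ for all $l$ and $j$.
\end{lemma}

\begin{proof}
Put $p=m+1$ and $d=100^p\,m\,p!$, and let $e$ be uniformly distributed on the
unit sphere of $\Cb^d$. For a unit vector $u$, the mean of
$|\langle e,u\rangle|^{2p}$ is $\binom{d+p-1}{p}^{-1}\le p!/d^p$. If
$\|v\|\le1$, the Schmidt decomposition gives
$\|P(e,l)v\|^2=\sum_t\lambda_t|\langle e,u_t\rangle|^2$ for unit vectors $u_t$
and weights $\lambda_t\ge0$ with sum $\|v\|^2$. By convexity, the mean of
$\|P(e,l)v\|^{2p}$ is at most $\|v\|^2p!/d^p$. Since $\sum\|v_j\|^2\le d^m$,
the mean of $\sum_{l,j}\|P(e,l)v_j\|^{2p}$ is at most $m\,p!/d=100^{-p}$. Thus
some $e$ has $\|P(e,l)v_j\|\le1/10$ for all $l,j$. Since
$\|P(e,l)-P(e',l)\|\le\|e-e'\|$, any finite $1/10$-net in the sphere will serve
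as $E$.
\end{proof}

\begin{lemma}\label{halve}
Let $m,d,E$ be as in Lemma \ref{vector}, let $\Dc$ be a MASA of $\Bc(H)$, and
let $V:(\Cb^d)^{\otimes m}\to H$ be a contraction. There is $e\in E$ such that
for every $l$ some symmetry $w\in\Dc$ satisfies
$\|P(e,l)V^*wVP(e,l)\|\le9/10$.
\end{lemma}

\begin{proof}
Choose unit vectors $\xi_j$ spanning the minimal projections of $\Dc$, and let
$z$ be the sum of these projections. The vectors $v_j=V^*\xi_j$ satisfy
$\sum v_jv_j^*=V^*zV\le1$, so only countably many are nonzero. Take $e$ from
Lemma \ref{vector}. Fix $l$ and put $P=P(e,l)$ and $a_j=Pv_j$.

By \cite{mss}, Corollary 1.5, a finite family of vectors $a$ of norm at most
$1/5$ with $\sum aa^*=1$ can be split into two parts, each with
$\|\sum aa^*\|\le(1/\sqrt2+1/5)^2<0.83$. The same holds when $\sum aa^*\le1$,
since we may adjoin further short vectors. Apply this to a finite set of
indices outside of which $\sum\|a_j\|^2<1/100$. We get a projection $q\le z$ in
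$\Dc$ such that the positive operators $PV^*qVP$ and $PV^*(z-q)VP$ have norm at
most $9/10$. Their difference then has norm at most $9/10$.

The algebra $\Dc(1-z)$ has no minimal projections. By Lyapunov's convexity
theorem there is a projection $q'\le1-z$ in $\Dc$ with
$V^*q'V=\frac12V^*(1-z)V$. Take $w=2(q+q')-1$.
\end{proof}

\noindent{\bf NOTATION.} Fix an uncountable cardinal $\kappa$ of countable
cofinality such that $2^\mu<\kappa$ for all $\mu<\kappa$. The least such
cardinal is $\beth_\omega$, and there are arbitrarily large ones. Fix regular
cardinals $\aleph_1<\kappa_0<\kappa_1<\cdots$ with supremum $\kappa$. For
$i<\kappa$ let $n(i)$ be the least $n$ with $i<\kappa_n$.

Let $T_k=\kappa_0\times\dots\times\kappa_k$, a set of size $\kappa_k$, and
regard $T=\bigcup_kT_k$ as a tree. A {\it branch} is an element $b$ of
$\prod_n\kappa_n$; its {\it nodes} are the sequences
$b|k=(b(0),\dots,b(k))\in T_k$. There are $2^\kappa$ branches, because
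$2^\kappa=\prod_n2^{\kappa_n}\le\kappa^{\aleph_0}=\prod_n\kappa_n$.

Call $X\subseteq\kappa$ {\it large} if $X\cap\kappa_n$ is stationary in
$\kappa_n$ for infinitely many $n$. The sets that are not large form an ideal,
which contains every set of size less than $\kappa$. Partition $\Nb$ into
infinite sets $N_0,N_1,\dots$ and put $S_r=\{i<\kappa:n(i)\in N_r\}$. The sets
$S_r$ are large and they partition $\kappa$.

\begin{lemma}\label{branch}
Let $\aleph_0\le\mu<\kappa$, and let $\Gc$ be a family of fewer than $2^\kappa$
subsets of $T$.

a. If every $R\in\Gc$ has size at most $\mu$, then some branch has only
finitely many nodes in each $R\in\Gc$.

b. If every $R\in\Gc$ contains at most $\mu$ immediate successors of any node,
then some branch has infinitely many nodes outside each $R\in\Gc$.
\end{lemma}

\begin{proof}
Since $\kappa\cdot|\Gc|<2^\kappa$, it suffices to show that each $R$ excludes
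at most $\kappa$ branches. A branch is determined by any infinite set of its
nodes, so in part a at most $\mu^{\aleph_0}<\kappa$ branches are excluded. In
part b an excluded branch stays in $R$ beyond some node. There are $\kappa$
choices for that node and at most $\mu^{\aleph_0}$ ways to continue.
\end{proof}

\begin{lemma}\label{club}
Let $(I_j)$ be a family of subsets of $\kappa$ such that each $i<\kappa$
belongs to $I_j$ for only countably many $j$. There is a set
$X\subseteq\kappa$, whose complement is not large, such that $X\cap I_j=\{i\}$
whenever $i\in X\cap I_j$ and $|I_j|<\kappa_{n(i)}$.
\end{lemma}

\begin{proof}
Let $X$ be the set of $i$ such that $i=\min I_j$ whenever $i\in I_j$ and
$|I_j|<\kappa_{n(i)}$. Fix $n$, and for $\beta<\kappa_n$ put
$$h(\beta)=\sup\bigcup\{I_j\cap\kappa_n:\beta\in I_j,\ |I_j|<\kappa_n\}.$$
By regularity $h(\beta)<\kappa_n$. The $i$ with $n(i)=n$ such that $h(\beta)<i$
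for all $\beta<i$ form a closed unbounded subset of $\kappa_n$, and they belong
to $X$. So the complement of $X$ is not large.

Suppose $i\in X\cap I_j$ and $|I_j|<\kappa_{n(i)}$, so that $i=\min I_j$. Any
$i'\in X\cap I_j$ has $n(i')\ge n(i)$, and hence $i'=\min I_j$ as well.
\end{proof}

\begin{lemma}\label{ultra}
There are ultrafilters $\Uc_0,\Uc_1,\dots$ on $\kappa$, consisting of large
sets and with $S_r\in\Uc_r$, that have the following property. Suppose that
$F:\kappa\to\Nb$ tends to infinity along every $\Uc_r$ and that
$(s_i)_{i<\kappa}$ are countable subsets of $T$. Then for some branch $b$ the
set
$$Y=\{i<\kappa:\ b|k\notin s_i\ \hbox{for all}\ k\ge F(i)\}$$
belongs to every $\Uc_r$.
\end{lemma}

\begin{proof}
We begin with an observation. Given $(s_i)$ and a stationary
$S\subseteq\kappa_n$, there is a countable $R(S)\subseteq T$ such that
$\{i\in S:s_i\cap t=\emptyset\}$ is stationary for every countable
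$t\subseteq T\setminus R(S)$. Otherwise we could recursively choose disjoint
sets $t_\beta$, $\beta<\aleph_1$, for which the sets
$\{i\in S:s_i\cap t_\beta=\emptyset\}$ are nonstationary. Since
$\kappa_n>\aleph_1$, these sets do not cover $S$. Then some countable $s_i$
meets every $t_\beta$, which is impossible.

There are $2^\kappa$ pairs $(F,(s_i))$, where now $F:\kappa\to\Nb$ is
arbitrary. Enumerate them in order type $2^\kappa$. For each $r$ we build an
increasing family $\Gc_r$ of large sets, closed under finite intersections.
We start with $\{S_r\}$ and take unions at limit ordinals. At each stage we
adjoin at most one set and close under finite intersections, so that
$|\Gc_r|\le|\alpha|+\aleph_0<2^\kappa$ at stage $\alpha$. Let $(F,(s_i))$ be
the pair considered at this stage.

{\bf Case 1:} For some $r$ and $k$, the set $\{F\le k\}$ has large intersection
with every member of $\Gc_r$. Adjoin this set to $\Gc_r$.

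{\bf Case 2:} Case 1 fails. Then $X\cap\{F>k\}$ is large for all $k$ and all
$X\in\bigcup_r\Gc_r$, since each $\Gc_r$ is closed under finite intersections.
Let $R_X$ be the union of the sets $R(X\cap\{F>k\}\cap\kappa_n)$, taken over all
$k,n$ for which the argument is stationary in $\kappa_n$. This set is
countable. By Lemma \ref{branch}a there is a branch $b$ with only finitely many
nodes in each $R_X$. Define $Y$ from $b$ as in the statement.

Given $X$, choose $k$ so that $t=\{b|l:l>k\}$ misses $R_X$. For infinitely many
$n$ the set
$$\{i\in X\cap\kappa_n:F(i)>k,\ s_i\cap t=\emptyset\}$$
is then stationary in $\kappa_n$, and it is contained in $Y$. Thus $X\cap Y$ is
large, and we adjoin $Y$ to every $\Gc_r$.

At the end, extend each $\Gc_r$ to an ultrafilter $\Uc_r$ consisting of large
sets. If $F$ tends to infinity along every $\Uc_r$, then Case 1 did not occur
for the pair $(F,(s_i))$, so Case 2 supplied the required branch.
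\end{proof}

\noindent{\bf NOTATION.} Fix these ultrafilters and put $\Uc=\bigcap_r\Uc_r$.
This filter contains every set whose complement is not large.

Define $m_r,d_r,E_r$ recursively: $m_r=|E_0\times\dots\times E_{r-1}|$, with
$m_0=1$, and $d_r,E_r$ are given by Lemma \ref{vector} for $m_r$. Let
$L_r=(\Cb^{d_r})^{\otimes m_r}$, with its factors labelled by
$E_0\times\dots\times E_{r-1}$. For $e=(e_r)\in\prod_rE_r$ put
$$P_r(e)=P(e_r,(e_0,\dots,e_{r-1}))\in\Bc(L_r).$$

Let $H$ be a Hilbert space of dimension at least $\kappa$. Choose isometries
$V_i:L_r\to H$, for $r\in\Nb$ and $i\in S_r$, with mutually orthogonal ranges.
Define unital positive maps $\Theta_r:\Bc(H)\to\Bc(L_r)$ by
$$\Theta_r(x)=\lim_{i\to\Uc_r}V_i^*xV_i.$$
This is a norm limit, since $L_r$ is finite dimensional. The maps $\Theta_r$
are not normal, but the next lemma gives a substitute for normality.

\begin{lemma}\label{sum}
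Let $p_0,p_1,\dots$ be mutually orthogonal projections on $H$. For
$\sigma\in T_k$ let $u_\sigma$ be self-adjoint with $u_\sigma^2=p_k$. Suppose
that every normal functional vanishes on all but countably many $u_\sigma$, and
that $\Theta_r(u_\sigma)=0$ for all $r$ and $\sigma$. Then there is a branch
$b$ such that $\Theta_r(\sum_ku_{b|k})=0$ for all $r$.
\end{lemma}

\begin{proof}
The sets $s_i=\{\sigma:V_i^*u_\sigma V_i\ne0\}$ are countable. Put
$c_{r,k}=\Tr\Theta_r(p_k)+2^{-k}$. Then $\sum_kc_{r,k}\le\dim L_r+2$. For
$i\in S_r$ let $F(i)$ be the largest integer $N\le n(i)$ such that
$\Tr(V_i^*p_kV_i)\le c_{r,k}$ for all $k<N$. Then $F$ tends to infinity along
every $\Uc_r$. Take $b$ and $Y$ from Lemma \ref{ultra}.

For $i\in Y\cap S_r$ and every $k$ we have
$$\|V_i^*u_{b|k}V_i\|\le c_{r,k}.$$
Indeed, if $k\ge F(i)$ the left side is 0, and if $k<F(i)$ it is at most
$\|V_i^*p_kV_i\|\le c_{r,k}$. So the series $\sum_kV_i^*u_{b|k}V_i$ converges
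uniformly for $i\in Y\cap S_r$, and we may take its limit along $\Uc_r$ term by
term.
\end{proof}

\begin{lemma}\label{key}
For every MASA $\Dc$ of $\Bc(H)$ there are $e\in\prod_rE_r$ and a symmetry
$w\in\Dc$ such that $\|P_r(e)\Theta_r(w)P_r(e)\|\le9/10$ for all $r$.
\end{lemma}

\begin{proof}
Write $1=\sum z_j$, where the $z_j$ are projections in $\Dc$ and $\Dc z_j$ is
$L^\infty(\Omega_{\theta_j})$ acting on $L^2(\Omega_{\theta_j})$. Put
$I_j=\{i:z_jV_i\ne0\}$. Each $i$ lies in only countably many $I_j$, because
$V_i$ has finite rank. Also $|I_j|\le\theta_j+\aleph_0$, because each vector of
an orthonormal basis of $z_jH$ is orthogonal to the ranges of all but countably
many $V_i$. Let $X\in\Uc$ be given by Lemma \ref{club}.

Call $j$ {\it shared} if $X\cap I_j$ has at least two elements. By the choice
of $X$,
\begin{equation}\label{shared}
\theta_j\ge\kappa_{n(i)}\quad\hbox{whenever $j$ is shared and }i\in X\cap I_j.
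\end{equation}
In particular $\theta_j\ge\kappa_0$ for shared $j$. We define $w$ separately on
three groups of summands.

{\bf Case 1:} The summands that are not shared.

For $i\in X$ let $y_i$ be the sum of those $z_j$ with $X\cap I_j=\{i\}$. If
$i\in X\cap S_r$, Lemma \ref{halve}, applied to the MASA $\Dc y_i$ and the
contraction $y_iV_i$, selects an element of $E_r$. (If $y_i=0$, any element
will do.) Since $E_r$ is finite, the same element $e_r$ is selected for all $i$
in some set $X_r\subseteq X\cap S_r$ belonging to $\Uc_r$. This defines $e$.

For $i\in X_r$ we now use the conclusion of Lemma \ref{halve} with
$l=(e_0,\dots,e_{r-1})$. It gives a symmetry $w_i$ of $\Dc y_i$ with
$$\|P_r(e)V_i^*w_iV_iP_r(e)\|\le9/10.$$
Let $w'$ equal $w_i$ on $y_iH$ for $i\in\bigcup_rX_r$, equal 1 on the remaining
summands that are not shared, and equal 0 on the shared summands. For
$i\in X_r$ we have $V_i^*w'V_i=V_i^*w_iV_i$. Hence
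$\|P_r(e)\Theta_r(w')P_r(e)\|\le9/10$ for all $r$.

{\bf Case 2:} The shared summands with $\theta_j<\kappa$.

Let $p_k$ be the sum of the shared $z_j$ with
$\kappa_k\le\theta_j<\kappa_{k+1}$. By (\ref{shared}), $p_kV_i=0$ for
$i\in X\setminus\kappa_k$, so every $\Theta_r$ vanishes on $\Dc p_k$. Let
$u_\sigma$, $\sigma\in T_k$, be the coordinate functions of the diagonal copy
of $L^\infty(\Omega_{\kappa_k})$ in $\Dc p_k$, with $u_\sigma=0$ if $p_k=0$.
Lemma \ref{sum} gives a symmetry $w''$ of $\Dc\sum_kp_k$ with $\Theta_r(w'')=0$
for all $r$.

{\bf Case 3:} The shared summands with $\theta_j\ge\kappa$.

Let $y$ be their sum, which we may assume is nonzero. Let $\Ac\subseteq\Dc y$
be the diagonal copy of $L^\infty(\Omega_\kappa)$, with coordinate functions
$x_\gamma$. The positive functional
$$\phi=\sum_r2^{-r}(\dim L_r)^{-1}\Tr\circ\,\Theta_r$$
on $\Ac$ is the sum of a normal and a singular positive functional. Every
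nonzero projection dominates a nonzero projection on which the singular part
vanishes (\cite{tak}, Theorems III.2.14 and III.3.8). Since $\Ac$ is
$\sigma$-finite, we can write $y=\sum_{k\in\Nb}p_k$ with projections
$p_k\in\Ac$, possibly zero, such that $\phi$ is normal on each $\Ac p_k$.

For positive $a\in\Ac$, the norm of $\Theta_r(a)$ is bounded by a multiple of
$\phi(a)$ that depends only on $r$. So $\Theta_r$ is normal on $\Ac p_k$.
Hence, for $\gamma$ outside a countable set, $\Theta_r(p_kx_\gamma)=0$ for all
$r$ and $k$. Choose distinct $\gamma(\sigma)$, $\sigma\in T$, outside that set,
and put $u_\sigma=p_kx_{\gamma(\sigma)}$ for $\sigma\in T_k$. Lemma \ref{sum}
gives a symmetry $w'''$ of $\Dc y$ with $\Theta_r(w''')=0$ for all $r$.

The symmetry $w=w'+w''+w'''$ is as required.
\end{proof}

\begin{theo}\label{main}
If $\dim H\ge\kappa$, then $\Bc(H)$ has a nonclassical pure state that vanishes
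on all projections of rank less than $\kappa$. In particular, $\Bc(H)$ has a
pure state that is not multiplicative on any MASA whenever
$\dim H\ge\beth_\omega$.
\end{theo}

\begin{proof}
For $X\in\Uc$ and $e\in\prod_rE_r$ consider the projection
$$Q(X,e)=\sum_r\ \sum_{i\in X\cap S_r}V_iP_r(e)V_i^*.$$
Take finitely many of these. For large $r$, the distinct sequences $e$ involved
have distinct initial segments $(e_0,\dots,e_{r-1})$. The corresponding
projections $P_r(e)$ then act on different tensor factors, so they fix a common
unit vector $\xi\in L_r$. If $i\in S_r$ lies in all the sets $X$ involved, then
$V_i\xi$ is fixed by all the given projections. It follows that there is a pure
state $f$ with $f(Q(X,e))=1$ for all $X$ and $e$.

If $p$ has rank less than $\kappa$, then $pV_i\ne0$ for fewer than $\kappa$
indices $i$. So $p$ is orthogonal to some $Q(X,e)$, and $f(p)=0$.

Let $\Dc$ be a MASA, and take $e$ and $w$ from Lemma \ref{key}. Apply Lemma
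\ref{club} to the two-element sets $\{i,i'\}$ with $V_i^*wV_{i'}\ne0$. This
gives $X\in\Uc$ such that $V_i^*wV_{i'}=0$ for distinct $i,i'\in X$. After
shrinking each $X\cap S_r$ to a smaller member of $\Uc_r$, we also have
$\|P_r(e)V_i^*wV_iP_r(e)\|\le19/20$ for $i\in X\cap S_r$. With $Q=Q(X,e)$, the
operator $QwQ$ is block diagonal, and
$$|f(w)|=|f(QwQ)|\le19/20.$$
Since $w$ is a symmetry in $\Dc$, $f$ is not multiplicative on $\Dc$.
\end{proof}

The preceding proof used uncountably many orthogonal projections, so
$\sigma$-finite algebras need a different argument. As in \cite{aw2}, the
problem is to make a projection and its complement both appear in a single
irreducible representation. We use the following criterion.

\begin{lemma}\label{link}
Let $\Fc$ be a set of positive contractions in a unital C*-algebra $\Ac$, let
$q\in\Ac$ be a projection, let $x\in(1-q)\Ac q$, and let $\delta>0$. Suppose
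that for every finite $\Fc_0\subseteq\Fc$ and $\epsilon>0$ there are unit
vectors $\xi,\eta$ in some representation of $\Ac$ such that
$\re\langle x\xi,\eta\rangle\ge\delta$, and such that $\langle a\xi,\xi\rangle$
and $\langle a\eta,\eta\rangle$ exceed $1-\epsilon$ for all $a\in\Fc_0$. Then
some pure state $g\in K(\Fc)$ has $0<g(q)<1$.
\end{lemma}

\begin{proof}
The vectors $(\xi\oplus\eta)/\sqrt2$ give a net of states of $\Ac\otimes M_2$.
Any cluster point lies in the face $K(\{a\otimes1:a\in\Fc\})$ and does not
vanish on $x\otimes e_{21}$. By the Krein-Milman theorem some pure state has
these two properties. So there are an irreducible representation $\pi$ of $\Ac$
and vectors $\xi,\eta$, fixed by $\pi(\Fc)$, with
$\langle\pi(x)\xi,\eta\rangle\ne0$.

The space of vectors fixed by $\pi(\Fc)$ is therefore contained in neither
$\ker\pi(q)$ nor $\ker\pi(1-q)$. A vector space is not the union of two proper
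subspaces, so some fixed unit vector lies in neither kernel. Let $g$ be its
vector state.
\end{proof}

\noindent{\bf NOTATION.} Let $\Nc$ be a von Neumann algebra with a faithful
normal state whose GNS space has dimension at most $\mu$, where
$\aleph_0\le\mu<\kappa$. For $S\subseteq\kappa$ let $\Rc_S$ be the von Neumann
algebra tensor product, with respect to the normalized traces, of copies of
$M_2$ indexed by $S$. Put $\Mx_S=\Nc\,\bar\otimes\,\Rc_S$ and $\Mx=\Mx_\kappa$.
Let $\varphi$ be the product state on $\Mx$, and let $\Mx$ act on its GNS space
$L^2(\Mx)$.

The $\varphi$-preserving conditional expectation $\Phi_S:\Mx\to\Mx_S$ is
implemented by the projection of $L^2(\Mx)$ onto $L^2(\Mx_S)$. A {\it Pauli
string} on a finite set $t\subseteq\kappa$ is an elementary tensor in $\Rc_t$
whose factors are Pauli matrices or the identity. The Pauli strings form an
orthonormal basis of $L^2(\Rc_\kappa)$. It follows that every $x\in\Mx$ lies in
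$\Mx_S$ for a least set $S$, which is countable; we call it the {\it support}
of $x$. Fix a rank one projection $c_\gamma$ in the $\gamma$th copy of $M_2$.

\begin{lemma}\label{step}
Let $\Fc$ be a set of fewer than $2^\kappa$ positive contractions in $\Mx$ that
contains every $c_\gamma$, and suppose $K(\Fc)\ne\emptyset$. For every MASA
$\Dc$ of $\Mx$ there are a pure state $g\in K(\Fc)$ and a projection $q\in\Dc$
with $0<g(q)<1$.
\end{lemma}

\begin{proof}
Choose a pure state $f\in K(\Fc)$. We may assume that $f$ takes only the values
0 and 1 on the projections of $\Dc$.

Decompose $(\Dc,\varphi)$ into summands $\Dc z\cong L^\infty(\Omega_\theta)$.
If $\theta<\kappa$ for some summand, then $\Dc z\subseteq\Mx_S$ for a set $S$
of size less than $\kappa$. For $\gamma\notin S$ the nonabelian algebra
$z\Rc_{\{\gamma\}}$ would then commute with $\Dc$, contrary to maximality. So
$\Dc$ contains a diagonal copy of $L^\infty(\Omega_\kappa)$. Thus there are
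symmetries $u_\sigma,v_\sigma\in\Dc$, $\sigma\in T$, that are independent and
have mean zero with respect to $\varphi$. After changing signs, we may assume
that $f(u_\sigma)=1$ for all $\sigma$.

{\bf Step 1:} The projection $q$.

For $\sigma\in T$ let $s_\sigma$ be the union of the supports of $u_\tau$ and
$v_\tau$ over the proper predecessors $\tau$ of $\sigma$. For finite
$\Fc_0\subseteq\Fc$ let $s(\Fc_0)$ be the union of the supports of its
elements. Call $\sigma$ {\it fresh} for $\Fc_0$ if $\Phi_S$ annihilates
$u_\sigma$, $v_\sigma$ and $u_\sigma v_\sigma$, where
$S=s(\Fc_0)\cup s_\sigma$.

The immediate successors of a given node all give the same countable set $S$,
and $L^2(\Mx_S)$ has dimension at most $\mu$. The elements
$u_\sigma,v_\sigma,u_\sigma v_\sigma$, $\sigma\in T$, are orthonormal in
$L^2(\Mx)$. So by Bessel's inequality at most $\mu$ of these successors fail to
be fresh. By Lemma \ref{branch}b there is a branch $b$ that has infinitely many
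fresh nodes for each $\Fc_0$. Define projections in $\Dc$ by
$$h_k=\prod_{l<k}\frac{1+u_{b|l}}2,\qquad
y_k^\pm=h_k\,\frac{1-u_{b|k}}2\,\frac{1\pm v_{b|k}}2,\qquad
q=\sum_ky_k^+.$$
The $y_k^\pm$ are mutually orthogonal, so $y_k^+\le q$ and $y_k^-\le1-q$. All
these projections lie in $\Mx_B$, where $B=\bigcup_ks_{b|k}$ is countable.

{\bf Step 2:} The operator $x$.

Identify $T$ with a subset of $\kappa\setminus B$ and apply Lemma
\ref{branch}a. We get distinct $\gamma_0,\gamma_1,\ldots\notin B$, only
finitely many of which lie in any $s(\Fc_0)$. The projections
$$G_m=c_{\gamma_0}\cdots c_{\gamma_{m-1}}(1-c_{\gamma_m})$$
are mutually orthogonal and commute with $\Mx_B$. Let $(k_m,x_m)$, $m\in\Nb$,
list all pairs consisting of a natural number and a Pauli string on a finite
subset of $B$, with each pair listed infinitely often. Put
$$x=\sum_my_{k_m}^-\,x_m\,y_{k_m}^+\,G_m.$$
Then $\|x\|\le1$ and $x\in(1-q)\Mx q$.

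{\bf Step 3:} The hypothesis of Lemma \ref{link}.

Fix a nonempty finite $\Fc_0\subseteq\Fc$ and $\epsilon>0$. Choose $k$ such
that $b|k$ is fresh for $\Fc_0$, and let $S=s(\Fc_0)\cup s_{b|k}$. Then
$h_k\in\Mx_S$ and $\Phi_S(y_k^\pm)=h_k/4$. Only finitely many $\gamma_m$ lie in
$S$; let $c$ be the product of the corresponding $c_{\gamma_m}$. Then $p=h_kc$
is a projection in $\Mx_S$ with $f(p)=1$. If $\bar a$ is the average of
$\Fc_0$, then $\|p\bar ap\|\ge f(p\bar ap)=1$. So there is a unit vector
$\zeta\in L^2(\Mx_S)$ with $p\zeta=\zeta$ and
$\langle a\zeta,\zeta\rangle>1-\epsilon$ for all $a\in\Fc_0$.

For finite $t\subseteq B\setminus S$, the average of $W^*y_k^-W$ over the Pauli
strings $W$ on $t$ is $\Phi_{\kappa\setminus t}(y_k^-)$. As $t$ increases to
$B\setminus S$, this converges to $\Phi_S(y_k^-)=h_k/4$ in $L^2(\Mx)$, and
hence strongly. Therefore the average of
$\langle W^*y_k^-Wy_k^+\zeta,\zeta\rangle$ converges to
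$$\tfrac14\langle y_k^+\zeta,\zeta\rangle
=\tfrac14\langle\Phi_S(y_k^+)\zeta,\zeta\rangle=\tfrac1{16}.$$
Choose a Pauli string $W$, supported in $B\setminus S$, with
$\re\langle W^*y_k^-Wy_k^+\zeta,\zeta\rangle\ge1/17$.

Now choose $m$ with $(k_m,x_m)=(k,W)$, so large that $\gamma_l\notin S$ for
$l\ge m$. Then $G_m=cG$, where $G$ is a nonzero projection in
$\Rc_{\kappa\setminus(S\cup B)}$. The unit vector $\xi=G\zeta/\|G\zeta\|$
induces the same state on $\Mx_{S\cup B}$ as $\zeta$, and $G_m\xi=\xi$. Put
$\eta=W\xi$. Since $W$ commutes with $\Mx_S$, the vectors $\xi,\eta,\zeta$ all
induce the same state on $\Mx_S$, which contains $\Fc_0$. Finally,
$$\re\langle x\xi,\eta\rangle=\re\langle W^*y_k^-Wy_k^+\xi,\xi\rangle\ge1/17.$$
So Lemma \ref{link} applies with $\delta=1/17$.
\end{proof}

\begin{theo}\label{finite}
The algebra $\Mx=\Nc\,\bar\otimes\,\Rc_\kappa$ has a nonclassical pure state.
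In particular, there are $\sigma$-finite factors of types $II_1$, $II_\infty$
and $III$ with nonclassical pure states.
\end{theo}

\begin{proof}
The space $L^2(\Mx)$ has dimension $\kappa$. So $\Mx$ has at most $2^\kappa$
elements, and every MASA is generated by at most $\kappa$ of them. Hence we can
list the MASAs as $(\Dc_\alpha)$, $\alpha<2^\kappa$.

We construct increasing sets $\Fc^\alpha$ of positive contractions with
$K(\Fc^\alpha)\ne\emptyset$ and $|\Fc^\alpha|\le\kappa+|\alpha|$. Start with
$\Fc^0=\{c_\gamma:\gamma<\kappa\}$, whose finite products are nonzero
projections. Take unions at limit ordinals; the face remains nonempty by
compactness.

Given $\Fc^\alpha$, Lemma \ref{step} provides a pure state $g\in K(\Fc^\alpha)$
and a projection $q\in\Dc_\alpha$ with $t=g(q)\in(0,1)$. Pure states can be
excised (\cite{aap}, Proposition 2.2), so there is a positive contraction $a$
with $g(a)=1$ and $\|a(q-t)a\|<\min(t,1-t)$. Put
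$\Fc^{\alpha+1}=\Fc^\alpha\cup\{a\}$. Then $g\in K(\Fc^{\alpha+1})$, and every
state in this face takes a value in $(0,1)$ on $q$.

Any pure state in $K(\bigcup_\alpha\Fc^\alpha)$ is nonclassical. For the last
assertion take $\Nc$ to be $\Cb$, $\Bc(\ell^2)$, or a separably represented
factor of type $III$.
\end{proof}

We now show that countable cofinality cannot be dispensed with in Theorem
\ref{main}. A family $(X_\gamma)_{\gamma<\lambda}$ of subsets of a cardinal
$\lambda$ is {\it point-finite} if each point lies in $X_\gamma$ for only
finitely many $\gamma$. An ultrafilter on $\lambda$ is {\it uniform} if all its
members have size $\lambda$, and {\it regular} if it contains a point-finite
family indexed by $\lambda$.

Suppose that there is no inner model with a measurable cardinal. Donder
\cite{donder} proved that every uniform ultrafilter on an uncountable $\lambda$
is then regular, provided that $\lambda$ is singular or that the core model
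computes $\lambda^+$ correctly. In a ccc forcing extension of the constructible
universe $L$, the core model is $L$ and cardinals are preserved, so the
conclusion holds there for every uncountable $\lambda$. We need a version for
measures.

\begin{lemma}\label{regular}
Assume $V=L$. Let $\lambda$ be uncountable, and let $\nu$ be a finitely
additive probability measure on the subsets of $\lambda$ that vanishes on all
sets of size less than $\lambda$. Then there is a point-finite family
$(X_\gamma)_{\gamma<\lambda}$ with $\nu(X_\gamma)=1$ for all $\gamma$.
\end{lemma}

\begin{proof}
Regard $\nu$ as a Radon measure on $\beta\lambda$ and force with its measure
algebra, which is ccc. Write $[X]$ for the element determined by
$X\subseteq\lambda$, and write $\Pr$ for the measure of the truth value of a
statement. In the extension by a generic filter $G$, let $\Gc$ consist of the
ground model sets $X$ with $[X]\in G$. Every subset of $\lambda$ of size less
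than $\lambda$ is covered by such a set from the ground model. So any
ultrafilter containing $\Gc$ is uniform, and hence regular. If a ground model
set $X$ is forced to belong to such an ultrafilter, then $\nu(X)=1$.

We first find $h:\lambda\to\Nb$ all of whose fibers are $\nu$-null. Let
$(\dot A_\gamma)$ name a point-finite family in an ultrafilter containing
$\Gc$, and put $B_\gamma=\{i:\Pr(i\in\dot A_\gamma)>0\}$. Then
$\nu(B_\gamma)=1$. By the ccc, each set $\{\gamma:i\in B_\gamma\}$ is
countable, so it has an injection $\gamma\mapsto h_\gamma(i)$ into $\Nb$. For
fixed $k$ the sets $\{i\in B_\gamma:h_\gamma(i)=k\}$ are disjoint, so only
countably many of them have positive measure. Hence for some $\gamma$ they are
null for all $k$. Let $h$ be this $h_\gamma$, extended by 0 off $B_\gamma$.

Call a name $\dot Y$ for a subset of $\lambda$ {\it thick} if there is a
constant $C$ with $\Pr(i\notin\dot Y)\le C2^{-h(i)}$ for all $i$. Thick names
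are closed under finite intersections. A thick $\dot Y$ is forced to meet every
member of $\Gc$. Indeed, suppose a nonzero condition $p\le[X]$ forced
$\dot Y\cap X=\emptyset$. Since $\nu(X)>0$, the function $h$ is unbounded on
$X$. So for some $i\in X$ the number $\Pr(i\notin\dot Y)$ is less than the
measure of $p$, a contradiction.

Thus in the extension some ultrafilter contains $\Gc$ and the values of all
thick names. Now let $(\dot A_\gamma)$ name a point-finite family in this
ultrafilter. The finite set $\dot t_i=\{\gamma:i\in\dot A_\gamma\}$ has only
countably many possible values. So there is a finite $t_i\subseteq\lambda$ with
$\Pr(\dot t_i\not\subseteq t_i)\le2^{-h(i)}$, and the name
$\dot Y=\{i:\dot t_i\subseteq t_i\}$ is thick. The ground model sets
$X_\gamma=\{i:\gamma\in t_i\}$ form a point-finite family. Each $X_\gamma$ is
forced to contain $\dot A_\gamma\cap\dot Y$, so $\nu(X_\gamma)=1$.
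\end{proof}

\begin{theo}\label{positive}
Assume $V=L$. If $\lambda=\dim H$ has uncountable cofinality, then every
uniform state of $\Bc(H)$ is multiplicative on a MASA isomorphic to
$L^\infty(\Omega_\lambda)$.
\end{theo}

\begin{proof}
Let $f$ be a uniform state. Identify $H$ with $\ell^2(\lambda)$, and write
$Z_X$ for the projection onto $\ell^2(X)$. By Lemma \ref{regular} there is a
point-finite family $(X_\gamma)_{\gamma<\lambda}$ with $f(Z_{X_\gamma})=1$.
Partitioning $\lambda$ into uncountably many sets of size $\lambda$, we also
find a set $Y$ of size $\lambda$ with $f(Z_Y)=0$.

Fix a character $\chi$ of $\Dc=L^\infty(\Omega_\lambda)$ and a projection
$p\ne1$ in $\Dc$ with $\chi(p)=1$. Since $V=L$ implies the generalized
continuum hypothesis, $\Dc$ has $\lambda^{\aleph_0}=\lambda$ projections. List
those on which $\chi$ equals 1 as $(q_\gamma)_{\gamma<\lambda}$. Every nonzero
projection of $\Dc$ has rank $\lambda$ on $L^2(\Omega_\lambda)$. So we can
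recursively choose orthonormal vectors $\xi_i$, $i\in\lambda\setminus Y$, with
$\xi_i$ in the range of the nonzero finite product
$$p\prod\{q_\gamma:i\in X_\gamma\}.$$
The orthogonal complement of these vectors contains the range of $1-p$, so it
has an orthonormal basis $(\xi_i)_{i\in Y}$.

Use the basis $(\xi_i)_{i<\lambda}$ to identify $L^2(\Omega_\lambda)$ with
$\ell^2(\lambda)$. Then $\Dc$ is a MASA of $\Bc(H)$ and
$q_\gamma\ge Z_{X_\gamma\setminus Y}$. Hence $f(q_\gamma)=1$ for all $\gamma$,
and $f|_\Dc=\chi$.
\end{proof}

\begin{coro}\label{dichotomy}
Assume $V=L$, and let $H$ be infinite dimensional. Then $\Bc(H)$ has a uniform,
nonclassical pure state iff $\dim H$ has countable cofinality.
\end{coro}

\begin{proof}
Necessity is Theorem \ref{positive}. If $\dim H$ is uncountable and has
countable cofinality, the generalized continuum hypothesis lets us take
$\kappa=\dim H$ in Theorem \ref{main}. If $H$ is separable, use the state of
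\cite{aw1}. It is not a vector state, since a vector state is multiplicative on
some atomic MASA, and so it vanishes on the compact operators.
\end{proof}

REMARK: In the GNS representation $\pi$ of a nonclassical pure state $f$, no
MASA has a joint eigenvector. Indeed, by Kadison's transitivity theorem every
unit vector has the form $\pi(u)\xi_f$ with $u$ unitary, and if it were a joint
eigenvector for $\Dc$, then $f$ would be multiplicative on $u^*\Dc u$. So
Theorems \ref{main} and \ref{finite} give, in ZFC, irreducible representations
of factors of each infinite dimensional type in which no MASA has a joint
eigenvector.
\bigskip

In $L$ we have $\beth_\omega=\aleph_\omega$. So by Corollary \ref{dichotomy},
it is consistent that $\beth_\omega$ is the least uncountable dimension
carrying a uniform, nonclassical pure state. We have no such lower bound for
the $\sigma$-finite examples. In particular, our arguments do not decide
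whether the $II_1$ factor $\Rc_{\aleph_1}$ has a nonclassical pure state in
ZFC.

\end{document}
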